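\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\k}{\mathfrak{k}}
\renewcommand{\l}{\mathfrak{l}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\renewcommand{\t}{\mathfrak{t}}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{gl}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\so}{\mathfrak{so}}
\renewcommand{\sp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\sdim}{\mathrm{sdim}\,}
\newcommand{\tp}{\otimes}
\newcommand{\op}{\oplus}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

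\begin{document}
\title{Factorizations of basic Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify decompositions of general linear, orthosymplectic and exceptional basic Lie superalgebras into a sum of two reductive subalgebras. This is a graded analog of Onishchik's theorem. The answer consists of three infinite series, two one-parameter families and three sporadic cases. We also list the reductive subalgebras that act transitively on superspheres.
\end{abstract}

\tableofcontents

\section{Introduction}

We extend to Lie superalgebras the classification of factorizations of simple Lie algebras due to Onishchik \cite{On1,On2}. A factorization presents an algebra as a vector space sum of two reductive subalgebras. On the level of groups, each factor then acts transitively on the quotient by the other. Onishchik's list contains the transitive actions on spheres found by Montgomery, Samelson and Borel \cite{MS,Bo}. It governs inclusions between transitive transformation groups \cite{On3}, and it has a counterpart in positive characteristic \cite{LSS}.

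To our knowledge, the graded problem has been studied only for simple summands. T.~Tvalavadze \cite{T} considered sums of two basic simple subalgebras in the orthosymplectic case and obtained the series $\osp(2k|2n)=\osp(2k-1|2n)+\sl(k|n)$. See \cite{MT} for a parallel study of Jordan superalgebras. One might try to start from maximal subalgebras, but their description in the graded case is difficult, cf.\ \cite{Sh,LL}, and we do not use it.

We call a subalgebra reductive if its even part acts completely reducibly and the invariant form is non-degenerate on it. For algebraic subalgebras of a semisimple Lie algebra, the second condition follows from the first. In the graded case it is a real restriction. Sums with degenerate summands, such as the presentation of $\gl(n|n)$ as a sum of $\mathfrak{q}(n)$ and a parabolic subalgebra, are not classified here. Type $A$ is represented by $\gl(m|n)$, which also covers $\sl(m|n)$ for $m\neq n$.

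\subsection{Present work}

The main result is Theorem \ref{main}, which lists all factorizations. No simplicity assumption is made on the summands, and there is no restriction on the rank. Three lines of the list are graded versions of the classical series. The other five have no classical prototype:
\begin{itemize}
\item $\gl(2|2)$ and $\osp(4|4)$ have continuous families of factorizations, coming from typical representations of $\sl(2|1)$;
\item there are three sporadic factorizations,
\begin{gather*}
\osp(3|2)=\osp(2|2)+\osp(1|2),\qquad \osp(4|4)=\osp(3|4)+\osp(3|2),\\
\osp(4|6)=\osp(3|6)+D(2,1;2).
\end{gather*}
\end{itemize}
The summands in lines 4--8 of the table are basic simple, so the series of \cite{T} does not exhaust the answer even in that class. The exceptional superalgebras have no factorizations, apart from $D(2,1;1)=\osp(4|2)$.

The proof rests on two observations. First, the annihilators of the two odd parts cannot both meet the orbit of a highest weight vector. The summand whose annihilator misses this orbit can be identified directly (Propositions \ref{trans} and \ref{stab}). A similar condition on the minimal nilpotent orbit appears in the work of Brylinski and Kostant \cite{BK}. Second, an isotropic coroot is the square of an odd element, so it has the same non-zero spectrum on the two parts of any module. This is the main tool for finding the other summand. In the orthosymplectic case it gives the classification of transitive actions on superspheres, Theorem \ref{sphere}.

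\section{Preliminaries}

Here we collect the published results that we use and describe the structure of reductive subalgebras. All spaces are complex and finite-dimensional. Subscripts $0,1$ denote parity, and $\a'=[\a,\a]$ for a Lie algebra $\a$. Irreducible modules of a sum of copies of $\sl_2$ are denoted by their dimensions, as in $(2,3)$.

\subsection{Basic Lie superalgebras}

Throughout, $\g$ is one of $\gl(V)$, $\osp(V)$, $D(2,1;\alpha)$, $G(3)$, $F(4)$, with its non-degenerate even invariant form. Let $G_0$ be a connected reductive group with Lie algebra $\g_0$ acting on $\g$.

In the first two cases, called linear, the form is $\str(xy)$. We write $V=U\op W$, with $U=V_0$ and $W=V_1$ non-zero, and put $m=\dim U$. For $\g=\osp(V)$, the form on $V$ is symmetric on $U$ and skew on $W$. Then $\g_1=U\tp W$ and, with suitable normalizations,
\begin{equation}\label{br}
[u\tp w,u'\tp w']=(u,u')\,ww'+(w,w')\,u\wedge u'\in \sp(W)\op\so(U).
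\end{equation}
For an auxiliary space $E$, the form defining $\osp(E)$ may be symmetric on either part.

We need the following results of Kac \cite{K1,K2}.
\begin{itemize}
\item[(K1)] Let $\s$ be simple, with $\s_1\neq0$, with $\s_0$ reductive in $\s$, and with a non-zero even invariant form. Then $\s$ is of one of two types.

Type I consists of $\sl(a|b)$ with $a\ne b$, $\psl(a|a)$ with $a\ge2$, and $\osp(2|2b)$. Here $\s_1=\s_+\op\s_-$ has two irreducible summands, which define a $\Z$-grading.

Type II consists of $\osp(a|2b)$ with $a\neq2$ and the exceptional algebras. Here $\s_1$ is irreducible.

Each irreducible summand of $\s_1$ is an outer tensor product of fundamental modules of the simple ideals of $\s_0$. The only exception is the factor $\C^3$ of $\so_3$ in $\osp(3|2b)$.
\item[(K2)] Let $\sum p_j\delta_j+\sum q_i\varepsilon_i$ be the highest weight of a simple $\osp(a|2b)$-module, $a\ge3$, where the roots $\delta_j\pm\varepsilon_i$ are positive. Then at most $p_b$ of the $q_i$ are non-zero.
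\item[(K3)] By the dimension formula for typical modules, the simple $\osp(3|2)$-module of highest weight $\delta_1+\frac12\varepsilon_1$ has dimension $8$. The simple $\osp(1|4)$-module of highest weight $\delta_1+\delta_2$ has dimension $10$.
\end{itemize}

By an \emph{isotropic coroot} we mean $h=[x,y]$, where $x,y$ are root vectors of opposite isotropic roots, taken from $\s_+$ and $\s_-$ in type I. We use the following choices.
\begin{itemize}
\item For $\sl(a|b)$, $h=E_{11}+E_{a+1,a+1}$.
\item For $\osp(a|2b)$, $\varepsilon_1(h)=\delta_1(h)=1$, and the other coordinates vanish.
\item For $D(2,1;\alpha)$, $h=\sigma_1h_1+\sigma_2h_2+\sigma_3h_3$. Here $h_i$ are the coroots of the three ideals $\sl_2$, and $(\sigma_i)$ is proportional to a permutation of $(1,\alpha,-1-\alpha)$.
\end{itemize}

\begin{lemma}\label{spec}
An isotropic coroot has the same non-zero eigenvalues, with multiplicities, on the even and odd parts of any module.
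\end{lemma}
\begin{proof}
Since $x^2=y^2=0$, it acts as the square of the odd operator $x+y$.
\end{proof}

\subsection{Classical factorizations}

The following facts are taken from \cite{On1,On2,On3}; the compact form of (O3) is due to \cite{MS,Bo}.
\begin{itemize}
\item[(O1)] Let a reductive Lie algebra $\a$ be the sum of two subalgebras $\mathfrak b,\mathfrak c$ that are reductive in it. Then $\a'=\mathfrak b'+\mathfrak c'$. If they are the Lie algebras of a connected reductive group $A$ and reductive subgroups $B,C$, then $A=BC$.
\item[(O2)] None of $\sl_2$, $\sp_{2n}$, $G_2$ is a sum of two proper semisimple subalgebras. For $\sl_N$, the only such sum is $\sp_N+\sl_{N-1}$, with even $N\ge4$. For $\so_7$, the only such sums are $G_2+\so_5$ and $G_2+\so_6$.
\item[(O3)] Let $\h\subset\so(U)$, $m\geq 2$, act completely reducibly, and let $\h e=e^\perp$ for a non-isotropic vector $e$. Then there are two possibilities.

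Either $U$ is irreducible, and $\h$ is $\so(U)$, $\sp_{2k}\op\sl_2$ on $\C^{2k}\tp\C^2$, $G_2$ on $\C^7$, $\spin_7$ on $\C^8$, or $\spin_9$ on $\C^{16}$.

Or $U=T\op T^*$, every proper non-zero submodule $T$ is Lagrangian, and $\h'$ acts on it as $\sl(T)$ or $\sp(T)$.
\end{itemize}

\subsection{Reductive subalgebras}

\begin{definition}
A subalgebra $\k\subset\g$ is reductive if $\k_0$ acts completely reducibly on $\g$ and the invariant form is non-degenerate on $\k$. Its core is the ideal $\k^\circ=\k_1+[\k_1,\k_1]$. A factorization is a decomposition $\g=\k+\l$ into reductive subalgebras, neither of which contains $\g_1$.
\end{definition}

For simple $\g$, the last condition says that $\k$ and $\l$ are proper. In the linear cases $\k_0$ also acts completely reducibly on $V$. A subalgebra lies between its core and the normalizer of the core, so we state the classification in terms of cores.

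\begin{lemma}\label{orbit}
Let $\g=\k+\l$ be a factorization. Then $\g=\k+g\l$ for all $g\in G_0$. Hence no non-zero $G_0$-orbit in $\g_1$ meets both $\k_1^\perp$ and $\l_1^\perp$.
\end{lemma}
\begin{proof}
Let $K,L\subset G_0$ be the smallest algebraic subgroups whose Lie algebras contain $\k_0,\l_0$. They are reductive and normalize $\k,\l$. By (O1), $g=kl$ with $k\in K$ and $l\in L$. So $\k+g\l=k(\k+\l)=\g$.
\end{proof}

Let $\k$ be reductive. Write $\k_1=\bigoplus N_i$ as an orthogonal sum of minimal non-degenerate $\k_0$-submodules. Each $N_i$ is irreducible or is a sum of two dual irreducible modules. Put $\s^i=N_i+[N_i,N_i]$. The next lemma is close to the structure theory of \cite{Be}; we include a proof.

\begin{lemma}\label{str}
The $\s^i$ are pairwise commuting ideals of $\k$. A simple ideal of $\k_0$ acting non-trivially on $N_i$ lies in $\s^i$. For each $i$, one of the following holds:
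\begin{enumerate}
\item[(a)] $\k_0'$ acts non-trivially on $N_i$, and $\s^i$ modulo its center is listed in {\rm(K1)};
\item[(b)] $\k_0'$ acts trivially on $N_i$ and $\dim N_i=2$. In the linear cases, $\s^i\simeq\sl(1|1)$.
\end{enumerate}
The center of $\s^i_0$ has dimension at most one. If $\s^i$ is simple, it is a direct summand of $\k$.
\end{lemma}
\begin{proof}
We have $(z,[x,y])=([z,x],y)$ for $z\in\k_0$ and $x,y\in\k_1$. Therefore $[N_i,N_j]=0$ for $i\ne j$, and the $\s^i$ commute. Also, $[N_i,N_i]$ is the orthogonal complement in $\k_0$ of the kernel of the action on $N_i$. So it is the sum of the ideal $\a\subset\k_0'$ acting effectively on $N_i$ and a central part of dimension at most one.

Let $\a\neq0$, and let $I$ be an ideal of $\s^i$. If $I_1=0$, then $I$ is central. Otherwise each simple ideal $\f\subset\a$ acts non-trivially on $I_1$, so $(\f,[I_1,N_i])\neq0$ and $\f\subset I$. Then $I\supset[\a,N_i]=N_i$, and $I=\s^i$. This gives (a).

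Let $\a=0$. Then $N_i$ is spanned by vectors $x,y$ of weights $\pm\beta$, and $[N_i,N_i]$ is central in $\k_0$. If $\beta\neq0$, then $[x,x]=[y,y]=0$ and $[x,y]\neq0$, which gives $\sl(1|1)$. If $\beta=0$, then $[N_i,N_i]=0$. In a linear case this makes $xy$ nilpotent, contradicting $\str(xy)\neq0$.

Finally, the form is non-degenerate on a simple $\s^i$, so its orthogonal complement is a complementary ideal.
\end{proof}

\begin{lemma}\label{tens}
Let $\g$ be linear and let $E$ be a simple $\k$-module. For each $i$ there is a decomposition $E=E'\tp E''$ with the following properties. The ideal $\s^i$ acts irreducibly on $E'$ and trivially on $E''$, the other $\s^j$ act on $E''$ only, and $\k_0$ acts by sums $z'\tp1+1\tp z''$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the image of $U(\s^i)$ in $\mathrm{End}\,E$. The other $\s^j$ supercommute with $\mathcal A$, and $\k_0$ acts on it by derivations. Derivations preserve the radical and kill central idempotents, so $\mathcal A$ is a simple superalgebra. A simple $\s^i$-module has a unique highest weight line, and hence only scalar endomorphisms. Thus $\mathcal A=\mathrm{End}\,E'$, and its derivations are inner.
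\end{proof}

\section{The list of factorizations}

In this section we state the classification and construct all of its entries. First we describe the representations involved.

Let $z$ be the central element of $\sl(2|1)_0$ acting by $\pm1$ on $\sl(2|1)_\pm$. Denote by $K(t)$ the four-dimensional module induced from a character. Its even part is a doublet of $\sl_2$ on which $z=t$, and its odd part is a sum of two lines on which $z=t\pm1$. It is simple for $t\neq\pm1$, and then $K(t)^*\simeq K(-t)$. The module $K(0)$ is the natural module of $\osp(2|2)\simeq\sl(2|1)$.

Let $M_8$ be the eight-dimensional $\osp(3|2)$-module from (K3). Its highest vector generates the module $(2,2)$ of $\so_3\op\sp_2$. The root $\delta_1-\varepsilon_1$ is not orthogonal to the highest weight, so $\frac32\varepsilon_1$ is also a weight. Hence $M_8=(2,2)\op(4,1)$. The module is self-dual, and its form is symmetric on $(2,2)$. This embeds $\osp(3|2)$ in $\osp(4|4)$.

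The ten-dimensional module $M_{10}$ of $D(2,1;2)$, cf.\ \cite{VdJ}, can be constructed as follows. Let $U$ be the algebra of complex quaternions, and put $W=\mathrm{Im}\,U\tp\C^2$. Let $\omega$ be the skew form on $\C^2$. For $a\in U$ and $b\in\C^2$, define an odd operator
$$
x_{a,b}(u)=\mathrm{Im}(u\bar a)\tp b,\qquad x_{a,b}(w\tp c)=\omega(b,c)\,wa .
$$
Put $p=\mathrm{Im}(a\bar a')$ and $q=\mathrm{Im}(\bar a'a)$. Then $[x_{a,b},x_{a',b'}]$ acts by
\begin{align*}
u&\mapsto \tfrac12\omega(b,b')(3uq-pu),\\
w\tp c&\mapsto-\tfrac12\omega(b,b')[p,w]\tp c+(a,a')\,w\tp\bigl(\omega(b',c)b+\omega(b,c)b'\bigr).
\end{align*}
So these operators generate a subalgebra of $\osp(4|6)$ with even part $\sl_2^{\op3}$ and odd part $(2,2,2)$. The ratio $-3$ of the first two coefficients identifies it with $D(2,1;2)$. We have $M_{10}=(2,2,1)\op(3,1,2)$.

\begin{thm}\label{main}
Let $\g=\k+\l$ be a factorization. Up to interchanging $\k$ and $\l$, and up to a change of parity of $V$ when $\g=\gl(V)$, the cores are given by one of the lines below. Conversely, every line comes from a factorization.
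\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|l|l|}
\hline
 & $\g$ & $\l^\circ$ & $\k^\circ$ & $V$ as a $\k^\circ$-module\\
\hline
1 & $\gl(m|2n)$ & $\sl(m|2n-1)$ & $\osp(m|2n)$ & natural\\
2 & $\gl(2|2)$ & $\sl(1|2)$ & $\sl(2|1)$ & $K(t)$, $t\neq0,\pm1$\\
3 & $\osp(2k|2n)$ & $\osp(2k-1|2n)$ & $\sl(k|n)$ & natural $\op$ dual\\
4 & $\osp(4k|2n)$ & $\osp(4k-1|2n)$ & $\osp(n|2k)$ & $\C^{2k|n}\tp\C^2$\\
5 & $\osp(4|4)$ & $\osp(3|4)$ & $\sl(2|1)$ & $K(t)\op K(-t)$, $t\neq0,\pm1$\\
6 & $\osp(3|2)$ & $\osp(2|2)$ & $\osp(1|2)$ & adjoint\\
7 & $\osp(4|4)$ & $\osp(3|4)$ & $\osp(3|2)$ & $M_8$\\
8 & $\osp(4|6)$ & $\osp(3|6)$ & $D(2,1;2)$ & $M_{10}$\\
\hline
\end{tabular}
\end{center}
Here $k,m,n\geq1$, and $\l^\circ$ is embedded in the standard way. In particular, $G(3)$, $F(4)$, and $D(2,1;\alpha)\not\simeq\osp(4|2)$ have no factorizations.
\end{thm}

\begin{proof}[Proof of existence]
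Take $\k=\gl(k|n)$ in line 3 and $\k=\k^\circ$ in the other lines. The supertrace form is non-degenerate on $\gl(k|n)$, and in line 6 it is the Killing form. In the remaining lines it is non-zero on the simple algebra $\k$, because some simple ideal of $\k_0$ acts on only one of $U,W$.

In lines 1 and 2, let $\l=\gl(V')\op\gl(\C v)$, where $V=V'\op\C v$. Let $\xi$ be the functional with kernel $V'$ and $\xi(v)=1$. The symplectic group of the part of $V$ containing $v$ is transitive on such pairs $(v,\xi)$, so $\g_0=\k_0+\l_0$. It remains to show that $x\mapsto(xv,\xi\circ x)$ has on $\k_1$ the same image as on $\g_1$.

In line 1, write $\xi=(\cdot,v')$. The space $\k_1\simeq\Hom(W,U)$ takes arbitrary values on the independent vectors $v,v'$.

In line 2, identify each $\k_\pm$ with the doublet. By simplicity of $K(t)$, the two components of our map on $\k_\pm$ are non-zero multiples of $\omega(x,v)$ and $\xi(x)$. They are independent because $\xi(v)\neq0$.

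In lines 3--8, let $\l=\osp(e^\perp)$ be the stabilizer of a non-isotropic $e\in U$. We need $\k e=e^\perp$. The even part of this condition holds because $\k_0$ acts on $U$ as $\gl_k$, as $\so(U)$, or through an algebra containing $\sp_{2k}\subset\so_{4k}$. The odd part says $\k_1e=W$.

In line 3 this is clear. In line 4, $e=v_1\tp f_1+v_2\tp f_2$ with independent $v_1,v_2$, and $\k_1$ takes arbitrary values on them. Line 5 is the computation made for line 2. In line 6, $e$ is a non-zero semisimple element of $\sl_2$, so it is invertible on $\k_1$. In line 7, contraction with $e$ turns $x\mapsto xe$ into the projection $\C^3\tp\C^2\to\C^4$. In line 8, $x_{a,b}(1)=\mathrm{Im}(\bar a)\tp b$.
\end{proof}

The rest of the paper proves that the list is complete.

\section{Transitive modules}

This section classifies modules on which the odd part of $\k$ is as large as the orbit condition of Lemma \ref{orbit} demands. Let $\k$ be a reductive subalgebra of a linear $\g$.

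\begin{definition}
A $\k$-module $E$ with $E_0,E_1\neq0$ is transitive if it is completely reducible over $\k_0$, the form $\str_E(xy)$ on $\k_1$ is a non-zero multiple of the invariant form, and $\k_1v=E_1$ for every non-zero $v\in E_0$.
\end{definition}

The last condition says that $\xi(\k_1v)\neq0$ for all non-zero $v\in E_0$ and $\xi\in E_1^*$. It is preserved if we dualize $E$ and change its parity.

\begin{propn}\label{trans}
Let $E$ be transitive. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\k^\circ$ acts as $\sl(E)$;
\item[(b)] $\k^\circ$ acts as $\osp(E)$;
\item[(c)] $\dim E=2|2$ and $\k^\circ\simeq\sl(2|1)$, where $\sl_2$ acts by the doublet on one part of $E$ and trivially on the other.
\end{enumerate}
\end{propn}
\begin{proof}
We first show that there is only one ideal $\s^i$. Every submodule with non-zero even part contains $E_1$. So $E$ has a single composition factor $\bar E$ with both parts non-zero. It satisfies the same condition, and $\str_E=\str_{\bar E}$ on $\k_1$.

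Suppose that there are two ideals, and write $\bar E=E'\tp E''$ as in Lemma \ref{tens}. The form is non-zero on both ideals. Hence $E'$ and $E''$ have both parts non-zero, and both have non-zero superdimension. Now
$$
\k_1(v'\tp v'')\subset E'\tp v''+v'\tp E''.
$$
Taking $v',v''$ both even gives $\dim E_0'=1$. Taking both odd gives $\dim E'_1=1$. So $\sdim E'=0$, a contradiction. Thus $\k^\circ=\s^1$, and $\k_1$ has $r\le2$ irreducible summands.

Let $E_0$ and $E_1$ have $p$ and $q$ irreducible summands. Restrict the equivariant map $E_0\tp E_1^*\to\k_1^*$ to lowest weight vectors. We obtain a bilinear map $\C^p\times\C^q\to\C^r$ that is non-zero on every pair of non-zero vectors. The Segre variety has dimension $p+q-2$, so $p+q-1\le r$.

Moreover, for irreducible summands $P\subset E_0$ and $Q\subset E_1$, the Cartan component of $P^*\tp Q$ occurs in $\k_1$. By (K1), each simple ideal of $\k_0$ then acts trivially on $P$ or on $Q$, unless $\k^\circ=\osp(3|2b)$ and $\so_3$ acts by the doublet on both. In that exceptional case, $\{E_0,E_1\}=\{\C^2,\C^2\tp\C^{2b}\}$. The isotropic coroot has eigenvalue $\frac32$ on only one of them, contrary to Lemma \ref{spec}. So $P^*\tp Q$ is always an irreducible summand of $\k_1$.

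If $p=q=1$ and $r=2$, then $\dim\k_1=\dim\gl(E)_1$, and (a) holds.

If $r=1$, then $\k_1\simeq\Hom(E_0,E_1)$. This module is symplectic, so $E_0,E_1$ are self-dual $\k_0'$-modules of opposite types. The projection of $\k_1$ to $\Hom(E_1,E_0)$ is non-zero because $\str_E\neq0$. By Schur's lemma it is a multiple of the adjoint map. Rescaling one of the two forms gives (b).

It remains to consider $p+q=3$. We may assume that $P=E_0$ is irreducible, so that $\k_1\simeq P^*\tp E_1$. The two summands of $\k_1$ are dual, so $P$ is self-dual over $\k_0'$. Let $h=[x,y]$ be an isotropic coroot. It acts non-trivially on $E$, since otherwise $xy$ would be nilpotent and $\str_E(xy)=0$. By (K1) there are four possibilities. In each, $t$ denotes a scalar.
\begin{itemize}
\item $\dim P=1$, with eigenvalue $t$ of $h$. As $h$ kills $x$ and $y$, the eigenvalue $t$ occurs at least twice on $E_1$. Lemma \ref{spec} gives $t=0$, and then $h$ acts as zero. This is impossible.
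\item $P=\C^2\tp\C^2$ and $\k^\circ$ is of type $\psl(2|2)$. The spectra on $E_0$ and $E_1$ are $\{t+1,t-1,t,t\}$ and $\{t,t\}$, contrary to Lemma \ref{spec}.
\item $P=\C^2$ and $\k^\circ$ is of type $\sl(2|b)$. The spectrum on $P$ is $\{t,t+1\}$, and each of these values occurs $b$ times on $E_1$. One of them is non-zero, so $b=1$. This is (c).
\item $P=\C^{2b}$ and $\k^\circ=\osp(2|2b)$, $b\geq2$. The spectrum on $P$ consists of $t\pm1$ and of $t$ with multiplicity $2b-2$. On $E_1$ it is $\{t+1,t-1\}$. Hence $t=0$. Since $h$ is invertible on $E_1$, the module $E$ is simple. Its highest weight is that of the natural module, which gives (b).\qedhere
\end{itemize}
\end{proof}

\section{Transitive actions on superspheres}

In this section $\g=\osp(V)$. We call $\k\subset\g$ \emph{transitive on the supersphere} if $\k e=e^\perp$ for some non-isotropic $e\in U$, that is, if $\g=\k+\osp(e^\perp)$.

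\begin{thm}\label{sphere}
Let $\k\subset\osp(V)$ be a proper reductive subalgebra that is transitive on the supersphere. Then $\k^\circ$ and $V$ are as in one of lines 3--8 of Theorem \ref{main}.
\end{thm}

Since $\k$ is proper, $m\ge2$. By Lemma \ref{orbit}, $\k e=e^\perp$ for every non-isotropic $e$. So the image $\h$ of $\k_0$ in $\so(U)$ is listed in (O3), and $\k_1e=W$. It follows that
\begin{equation}\label{W}
W\ \text{is a quotient of}\ \k_1\tp U,\qquad \dim W\le\dim\k_1 .
\end{equation}
Furthermore, for $0\neq w\in W$, no non-isotropic vector is orthogonal to $\k_1w$. Thus
\begin{equation}\label{cois}
\k_1w\ \text{is a coisotropic subspace of}\ U.
\end{equation}
The proof of the theorem occupies the next four subsections.

\subsection{Reducible modules}

Let $E\neq V$ be a simple submodule. Then $E_0$ is isotropic, because a non-isotropic even vector generates $V$. It is non-zero by \eqref{cois}, so it is Lagrangian by (O3). If $E_1=0$, then $\k_1\subset E_0\tp W$, on which the invariant form vanishes. Hence $E_1\neq0$, and $\k_1w=E_0$ for all non-zero $w\in E_1$.

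The submodule $E\cap E^\perp$ contains $E_0$, so $E\subset E^\perp$. The quotient $E^\perp/E$ is purely odd, and $V/E^\perp\simeq E^*$. Therefore $\str_V=2\,\str_E$ on $\k_1$, and $E$ with reversed parity is transitive.

Apply Proposition \ref{trans}. In case (b), the form on $E_0$ is skew. Indeed, a symmetric form contradicts (O3) if $\dim E_0\geq2$, and contradicts \eqref{W} if $\dim E_0=1$. In case (c), the doublet is $E_0$ by (O3), so $E\simeq K(t)$ with $t\neq\pm1$. The value $t=0$ belongs to case (b).

We claim that $E^\perp=E$. Choose a $\k_0$-stable complement $W'$ to $E$ in $E^\perp$. It is killed by $\k^\circ_0$, so \eqref{cois} gives an embedding
$$
W'\to\Hom_{\k_0^\circ}(\k_1,E_0),\qquad w\mapsto(x\mapsto xw).
$$
The target has dimension at most one. Indeed, $E_0$ is irreducible, and $\k_1$ is multiplicity free over $\k_0^\circ$ unless $\k^\circ$ is $\sl(1|1)$ or $\sl(2|2)$. In those two cases the center of $\k^\circ$ kills $\k_1$ but not $E_0$, so the target is zero. As $W'$ is symplectic, $W'=0$.

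Thus $V$ is an extension of $E^*$ by $E$. We show that it splits over $\k^\circ$.

In case (b), $E^*\simeq E$. A highest weight vector of $V$ outside $E$ generates a submodule whose highest weight space is one-dimensional. This submodule is a complement to $E$. So $V=E\tp\C^2$, which is line 4.

In the other cases, the obstruction is a $\k_0$-map from $\k_1$ to the odd part of $E\tp E$. Compare the eigenvalues of a central element of $\k_0^\circ$. For $\sl(k|n)$ they are $\pm(n-k)$ on $\k_1$ and $n+k$ on the target. For $K(t)$ they are $\pm1$ and $2t\pm1$, where $t\neq0,\pm1$. So the obstruction vanishes. The complement is isotropic because $E\not\simeq E^*$. We obtain lines 3 and 5.

\subsection{Reduction to a simple algebra}

From now on $V$ is simple. Write $V=E'\tp E''$ for the ideal $\s=\s^1$, as in Lemma \ref{tens}. The center of $\s$ acts on $V$ by skew scalars, so it is zero. Hence $\s$ is simple.

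Suppose that there is a second ideal. Then $E''$ has both parts non-zero and $\sdim E'\ne0$. The latter forces the invariant form on $E'$ to be even. So the form on $V$ is a product of even forms, and $U$ is the orthogonal sum of the $\k_0$-modules $E'_0\tp E''_0$ and $E'_1\tp E''_1$. This contradicts (O3).

Thus $\k^\circ=\s$, and we may take $E''$ purely even. The form on $V$ is again a product of even forms, and $\k_1(v\tp f)\subset E'\tp f$.

Suppose that $\dim E''>1$. Then no decomposable tensor in $U$ is non-isotropic, so the form on $E''$ is skew. Taking $e=v_1\tp f_1+v_2\tp f_2$, we find that $\dim E''=2$ and that $E'$ is a transitive $\s$-module. Proposition \ref{trans} gives $\dim\s_1\geq\dim E_0'\dim E_1'$. Hence $\s=\osp(E')$, which is line 4.

If $\dim E''=1$, the centralizer of $\s$ is zero. So it remains to consider the case where $\k=\s$ is simple. Below, $h$ is an isotropic coroot of $\k$.

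\subsection{Algebras of type I}

The module $V$ is a direct sum of layers $T,\ \k_-T,\ \k_-^2T,\dots$ of alternating parity, where $T=V^{\k_+}$ is irreducible over $\k_0$. The form pairs the $j$-th layer from the top with the $j$-th layer from the bottom, so the number of layers is odd. By (O3), at most two layers are even. This leaves three configurations.

Elements $y,y'\in\k_-$ anticommute, so $yy'$ is a self-adjoint operator. Therefore, for any $y_i\in\k_-$, the bilinear form $(y_1\cdots y_{2j}v,v')$ on $T$ is symmetric if $T\subset U$ and skew if $T\subset W$. It is non-zero for suitable $y_i$ when there are $2j+1$ layers. In particular, $\dim T\ge2$ if $T\subset W$.

\medskip\noindent
$\bullet$ \emph{Five layers, $T\subset W$.} The second layer $R$ is irreducible and Lagrangian. By \eqref{cois}, $\k_-w=R$ for all non-zero $w\in T$. As in Proposition \ref{trans}, the Cartan component of $T^*\tp R$ occurs in $\k_-$, so $\k_-=T^*\tp R$.

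For $y=\beta\tp u$ and $y'=\beta'\tp u'$, anticommutativity reads
$$
\beta'(w)\,yu'=-\beta(w)\,y'u .
$$
Since $\dim T\ge2$, for a given $\beta$ we can choose $w,\beta'$ with $\beta(w)=0$ and $\beta'(w)=1$. Hence $\k_-R=0$, a contradiction.

\medskip\noindent
$\bullet$ \emph{Three layers, $T\subset U$.} Here $U=T\op T^*$, and there is a non-zero $\k_0'$-map $\Lambda^2\k_-\to S^2T^*$. If $\dim T=1$, then $W\simeq\k_-$ and $\dim\k_1=\dim\g_1$, which is excluded.

Otherwise, by (O3), $T$ is the natural module of a simple ideal of $\k_0$, or its dual. Such a map does not exist for $\osp(2|2b)$. For $\k$ of type $\sl(a|b)$, we have $\k_-=A\tp B$ and
$$
\Lambda^2\k_-=S^2A\tp\Lambda^2B\ \op\ \Lambda^2A\tp S^2B .
$$
So, up to the order of the factors, $T\simeq A^*$ and $\dim B=2$.

The form on $W$ pulls back to $\k_-\tp T=\mathrm{End}\,A\tp B$. There it is the product of the skew form on $B$ and a non-zero multiple of $\mathrm{tr}(XY)+\mathrm{tr}X\,\mathrm{tr}Y$, so it is non-degenerate. Thus $\dim W=2a^2$, where $a=\dim A$, and \eqref{W} gives $a=2$. Then $\k=\psl(2|2)$, and $h$ has four non-zero eigenvalues on $U$ and eight on $W$. This contradicts Lemma \ref{spec}.

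\medskip\noindent
$\bullet$ \emph{Three layers, $T\subset W$.} For $w\in T$, the space $\k_1w=\k_-w$ is isotropic, by skewness of the forms above. By \eqref{cois}, $m$ is even. The center of $\k_0$ acts trivially on the middle layer $U$. Also, $U$ is multiplicity free, because it is a quotient of $\k_-\tp T$ and $\k_-$ has one-dimensional weight spaces. By (O3), there are three possibilities.

First, $U=\C^a\op(\C^a)^*$ for an ideal $\sl_a$, $a\ge3$. This is impossible, since the center of $SL_a$ acts on $\k_-\tp T$ by scalars.

Second, $U=\Lambda^2\C^4$ for an ideal $\sl_4$. Then $h$ has eigenvalues $\pm\frac12$ on $U$ and integer eigenvalues on $\k$. So it is invertible on $V$, and $\dim W=6$ by Lemma \ref{spec}. Hence $\dim T=3$ and $\sl_4$ acts trivially on $T$. But then $U$ does not occur in $\k_-\tp T$.

Third, $U=(2,2)$ and $\k=\psl(2|2)$. By \eqref{W} and $\dim T\geq 2$, the module $T$ is $(3,1)$ or $(1,3)$. Then $h$ has two non-zero eigenvalues on $U$ and four on $W$, contrary to Lemma \ref{spec}.

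\subsection{Algebras of type II}

$\bullet$ $\k=\osp(1|2b)$. By (O3), $U$ is $\C^{2b}\op\C^{2b}$, or $\C^3$ with $b=1$, or $\C^5$ with $b=2$.

In the first case, \eqref{W} makes $W$ a trivial $\k_0$-module. Then the highest weight of $V$ has multiplicity two, which is impossible. In the other two cases, \eqref{W} gives $W=\C^{2b}$. For $b=2$, this contradicts (K3). For $b=1$, we obtain the adjoint module, which is line 6.

\medskip\noindent
$\bullet$ $\k=\osp(a|2b)$, $a\geq3$. Suppose first that $b=1$ and that $U$ is the adjoint module of $\sp_2$. Then $1$ is not an eigenvalue of $h$ on $U$. By \eqref{W}, $W$ contains $\C^a\tp\C^2$ or $\C^a\tp\C^4$, on which $1$ is an eigenvalue. This is impossible.

In the other cases allowed by (O3), the eigenvalues of $h$ on $U$ are at most $1$ if only one of $\so_a,\sp_{2b}$ acts. If both act, $U$ is the product of a spinor module and $\C^{2b}$, and the eigenvalues are at most $\frac32$. By Lemma \ref{spec}, they are at most $\frac32$ on all of $V$.

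Let $\Lambda=\sum p_j\delta_j+\sum q_i\varepsilon_i$ be the highest weight. By (K2), $p_1\geq1$, so $p_1=1$ and $q_1\le\frac12$. If $b\geq2$ and $p_2=1$, then $\Lambda$ is not orthogonal to $\delta_2-\varepsilon_1$. So $\Lambda-\delta_2+\varepsilon_1$ is a weight, and its value on $h$ is at least $2$. Hence $p_j=0$ for $j\geq2$.

If $q_1=0$, then $V$ is the natural module and $\k=\g$. If $q_1=\frac12$, then all $q_i$ are non-zero, and (K2) gives $b=1$, $a=3$. This is line 7.

\medskip\noindent
$\bullet$ $\k=D(2,1;\alpha)$. By (O3), one ideal $\sl_2$, say the third, acts trivially on $U$. By \eqref{W}, $W=W'\tp\C^2$ with $\dim W'\le4$, and $W'$ is a quotient of $(2,2)\tp U$. The module $W'$ is orthogonal. It is irreducible, because it is the top eigenspace of $h_3$ in a simple module. Up to the order of the first two ideals, $U$ is $(2,1)\op(2,1)$, $(3,1)$ or $(2,2)$.

In the first case, $W'=(1,2)$ is not orthogonal. In the second, $W'=(2,2)$, and $h$ has two non-zero eigenvalues on $U$ and six on $W$.

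In the third case, $W'=(1,1)$ gives $\k=\g$. So we may assume that $W'=(3,1)$. The spectra of $h$ on $U$ and $W$ are
$$
\{\pm\sigma_3,\ \pm(\sigma_1-\sigma_2)\}\quad\text{and}\quad\{\pm\sigma_3,\ \pm(\sigma_1-\sigma_2),\ \pm(2\sigma_1-\sigma_3)\}.
$$
Hence $\sigma_3=2\sigma_1$ and $\k=D(2,1;2)$. The module $V$ has the highest weight of $M_{10}$. This is line 8.

\medskip\noindent
$\bullet$ $\k=G(3)$ or $F(4)$. Write $\k_0=\sl_2\op\f$ and $\k_1=\C^2\tp A$. For $G(3)$, the components of $h$ have eigenvalues $\pm2$ on $\C^2$ and $\pm2,\pm1,\pm1,0$ on $A$. For $F(4)$, they are $\pm3$ on $\C^2$, then $\pm3,\pm1,\pm1,\pm1$ on $A$, and $\pm2,\pm2,\pm2,0$ on the vector module of $\so_7$. By (O3), only one of the two ideals acts on $U$.

If it is $\sl_2$, then $m\le4$. But $W$ is a sum of copies of $A$ over $\f$, so $h$ has at least five non-zero eigenvalues on it.

If it is $\f$, then $h$ has six or eight non-zero eigenvalues on $U$. By \eqref{W}, $W=\C^2\tp W'$, where $W'$ is the trivial one-dimensional module or has a summand of dimension $7$ or $8$. Accordingly, $h$ has two or at least twelve non-zero eigenvalues on $W$.

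Both cases contradict Lemma \ref{spec}. This proves Theorem \ref{sphere}.\qed

\section{Completeness of the list}

We now finish the proof of Theorem \ref{main}. Fix a factorization $\g=\k+\l$. Both $\k_1$ and $\l_1$ are non-zero.

\subsection{Orthosymplectic superalgebras}

For $\g=\osp(V)$, Theorem \ref{main} follows from Theorem \ref{sphere} and the next statement.

\begin{propn}\label{stab}
One of the two summands equals $\osp(e^\perp)$ for a non-isotropic $e\in U$.
\end{propn}
\begin{proof}
It suffices to show that one summand has odd part $e^\perp\tp W$, because the stabilizer of this space in $\g_0$ is $\osp(e^\perp)_0$.

Let $m\le2$. By (O1) and (O2), one summand, say $\l$, contains $\sp(W)$. Then $\l_1=U''\tp W$ with a proper non-zero non-degenerate $U''\subset U$. This proves the claim.

Let $m\geq3$. The non-zero tensors $u\tp w$ with isotropic $u$ form one $G_0$-orbit. By Lemma \ref{orbit}, we may assume that it misses $\l_1^\perp$. Thus
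\begin{equation}\label{iso}
(\l_1u,w)\neq0\quad\text{for all isotropic } 0\ne u\in U \text{ and all } 0\neq w\in W .
\end{equation}
Let $\t$ be a Cartan subalgebra of $\l_0$. It is non-zero by Lemma \ref{str}. We denote weight spaces of $U$, $W$ and $\l_1$ by superscripts. Note that $[\l^\beta,\l^{-\beta}]\subset\t$.

\emph{Step 1: $\t$ acts non-trivially on $U$.} Suppose otherwise, and take $0\neq w\in W^\nu$ with $\nu\neq0$. By \eqref{iso}, the space $\l_1w=\l^{-\nu}w$ has dimension at least $m-1\geq2$. So it contains an isotropic $u\neq0$, and $\l^\nu u=W^\nu$. On the other hand, $\l^\nu w=0$, so
$$
\l^\nu\l^{-\nu}w=[\l^\nu,\l^{-\nu}]w\subset\C w .
$$
Hence $\dim W^{\pm\nu}=1$, and $\l^{\pm\nu}=Y_\pm\tp W^{\pm\nu}$ with $\dim Y_\pm\geq2$. By \eqref{br}, the bracket of these spaces acts non-trivially on $U$, a contradiction.

\emph{Step 2: extreme weights.} Let $\lambda$ be a real linear functional on the real span of the weights of $V$ that separates them. Let $\mu\neq0$ and $\nu$ be the $\lambda$-highest weights of $U$ and $W$, and put $\beta=\mu+\nu$. Then $\l^{\pm\beta}\subset U^{\pm\mu}\tp W^{\pm\nu}$.

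The spaces $U^{\pm\mu}$ are isotropic. So \eqref{iso} gives
$$
\l^\beta u=W^\nu\quad(0\neq u\in U^{-\mu}),\qquad \l^{-\beta}w=U^{-\mu}\quad(0\neq w\in W^\nu).
$$
Since $\l^{-\beta}u=0$, we get $U^{-\mu}=\l^{-\beta}\l^\beta u=[\l^{-\beta},\l^\beta]u\subset\C u$. Thus $\dim U^{\pm\mu}=1$ and $\l^{\pm\beta}=U^{\pm\mu}\tp W^{\pm\nu}$.

The bracket of these spaces lies in $\t$. By \eqref{br}, this forces $\nu\neq0$ and $\dim W^\nu=1$. Let $h_\mu$ act by $\pm1$ on $U^{\pm\mu}$ and by zero on their orthogonal complement, and define $h_\nu$ in the same way. The bracket is spanned by $h_\mu-h_\nu$, so $h_\mu-h_\nu\in\t$.

\emph{Step 3: independence of the extreme weights.} Move $\lambda$ to an adjacent chamber, where the highest weights are $\mu',\nu'$. If both weights change, then $\mu-\mu'$ is a positive multiple of $\nu-\nu'$. This is impossible, because on $h_\mu-h_\nu$ the first is positive and the second is negative. So at most one of them changes, and in every case $h_\mu-h_{\mu'}\in\t$.

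Passing from $\lambda$ to $-\lambda$ through adjacent chambers gives $2h_\mu\in\t$. Hence also $h_\nu\in\t$. It follows that the vertices of the weight polytopes of $U$ and $W$, taken up to sign, are jointly linearly independent. Any other weight is a convex combination of vertices and vanishes on all $h_\mu,h_\nu$. So it is zero.

Every pair of vertices $(\mu,\nu)$ is now highest for some $\lambda$. Therefore $\l_1\supset U'\tp W'$, where $U',W'$ are the sums of the weight spaces of non-zero weight.

\emph{Step 4.} By \eqref{iso}, $\l^{\pm\mu}=U^{\pm\mu}\tp W^0$. If $W^0\neq0$, the bracket of these spaces acts non-trivially on $W^0$, although it lies in $\t$. So $W'=W$, and $\l\supset\sp(W)$ by \eqref{br}. Then $\l_1=U''\tp W$. By \eqref{iso}, the non-zero space $U''^\perp$ contains no isotropic vectors except $0$. It is therefore a non-isotropic line.
\end{proof}

\subsection{General linear superalgebras}

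Let $\g=\gl(V)$. The rank one maps $W\to U$ form one $G_0$-orbit. By Lemma \ref{orbit}, we may assume that it misses $\k_1^\perp$. This says that $V$ is a transitive $\k$-module. So case (b) or (c) of Proposition \ref{trans} holds.

\medskip\noindent
$\bullet$ $\dim V\neq2|2$. Then $\k^\circ=\osp(V)$ and $\k\subset\k^\circ+\C1$. We may assume that $W$ is symplectic, of dimension $2n$. We have $\dim\l_1\geq2mn$. By (O1) and (O2), $\l_0'$ projects onto $\sl(U)$.

Let $n\geq2$. By (O2), the projection of $\l_0'$ to $\sl(W)$ is $\sl(W')$, where $W=W'\op L$ and $\dim L\le1$.

Suppose that $\l_0'$ is embedded diagonally, so that $m=\dim W'\geq3$. By Lemma \ref{str} and (K1), the non-trivial summands of $\l_1$ have total dimension at most $2m$. The trivial module occurs at most twice in $\g_1$. Hence $m^2\le 2mn\le2m+2$, which is false.

So $\l_0'=\sl(U)\op\sl(W')$. By dimension, $\l_1$ contains $\Hom(U,W')$ or $\Hom(W',U)$. By non-degeneracy, it contains both. Therefore $L\neq0$. Any further element of $\l_1$, bracketed with these spaces, would give an element of $\l_0$ not preserving the decomposition $W'\op L$. Thus $\l^\circ=\sl(U\op W')$, which is line 1.

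Let $n=1$ and $m\geq3$. Then $\l\supset\sl(U)$, so $\l_1=U^*\tp W_+\op U\tp W_-$ with $W_+\subset W$ and $W_-\subset W^*$. By non-degeneracy and properness, $W_\pm$ are lines that pair non-trivially. This is line 1.

Let $n=m=1$. Then $\dim\l_1=2$, and $\l^\circ$ is $\osp(1|2)$ or $\sl(1|1)$. In the first case, $\k_0$ and $\l_0$ both lie in $\sl(W)+\C1\neq\g_0$. In the second, by Lemma \ref{spec}, the central element of $\l^\circ$ has a kernel of dimension $0|1$ and an image $V'$ of dimension $1|1$. So $\l^\circ=\sl(V')$, which is line 1.

\medskip\noindent
$\bullet$ $\dim V=2|2$. Now $\k^\circ\simeq\sl(2|1)$, and we may assume that $\k_0'=\sl(U)$. Then $\dim\l_1\geq4$, and $\l_0'$ projects onto $\sl(W)$.

If $\l_0'=\sl(U)\op\sl(W)$, every proper submodule of $\g_1$ is isotropic, which is impossible. If $\l_0'$ is diagonal, $\g_1$ is a sum of two trivial and two adjoint modules. Then Lemma \ref{str} and (K1) give $\dim\l_1\le2$. Hence $\l_0'=\sl(W)$, and Lemma \ref{str} gives $\l^\circ\simeq\sl(2|1)$.

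The situation is now symmetric, so we may assume that $\l$ contains an element of non-zero supertrace. By Lemma \ref{str}, it can be chosen semisimple and commuting with $\l^\circ$. It is not a scalar, so $V$ is decomposable over $\l^\circ$. Thus $V=V'\op\C u$ with $u\in U$, and $\l^\circ=\sl(V')$.

By Lemma \ref{orbit}, $\k_1u=W$ and $\xi\circ\k_1=W^*$ for all non-zero $u\in U$ and $\xi\in U^*$. So $V$ is a simple $\k^\circ$-module, and $V\simeq K(t)$ with $t\neq\pm1$. This is line 2, or line 1 with reversed parity if $t=0$.

\subsection{Exceptional superalgebras}

$\bullet$ $\g=G(3)$ or $F(4)$. Write $\g_0=\sl_2\op\f$ and $\g_1=\C^2\tp A$. Neither summand contains $\f$, because the proper $\f$-submodules of $\g_1$ are isotropic. By (O1) and (O2), this excludes $G(3)$.

For $F(4)$, we may assume that $\l_0$ projects onto $G_2\subset\f$ and that $\k_0\supset\so_5$. Over $G_2$, we have $A=\C\op\C^7$. By non-degeneracy, either $\dim\l_1\le2$ or $\l_1\supset\C^2\tp\C^7$.

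In the latter case, the orthogonal projection of $\so(\C^7)\subset\so(A)$ to $\f=\spin_7$ must lie in $G_2$. By dimension, $\so(\C^7)=G_2\op\f^\perp$. This is impossible, because $\f^\perp$ generates $\so(A)$.

So $\dim\k_1\geq14$. All irreducible $\so_5$-submodules of $\g_1$ have dimension four. Hence $\k_1=\g_1$, a contradiction.

\medskip\noindent
$\bullet$ $\g=D(2,1;\alpha)\not\simeq\osp(4|2)$. Here the $\sigma_i$ are distinct. By (O1), one summand, say $\l$, has at least two simple ideals in its even part. It cannot contain two of the ideals of $\g_0$, because the proper submodules of $\g_1$ over their sum are isotropic. So, up to the order, $\l_0$ is the sum of the first ideal and a diagonal in the other two. Over it, $\g_1=(2,1)\op(2,3)$.

The bracket on $(2,3)$ has components proportional to $\sigma_2$ and $\sigma_3$ in the last two ideals. So it does not lie in the diagonal. Hence $\dim\l_1=2$ and $\dim\k_1\geq6$. The same argument shows that $\k_0'$ has at most one simple ideal, and (O1) gives $\k_0'\simeq\sl_2$.

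As a $\k_0'$-module, $\g_1$ is a sum of irreducible modules of dimensions $2,2,2,2$, or $1,1,3,3$, or $2,2,4$. By Lemma \ref{str} and (K1), the non-trivial summands of $\k_1$ are at most two doublets. In each of the three cases $\dim\k_1\le4$, a contradiction.

This completes the proof of Theorem \ref{main}.\qed

\end{document}
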